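\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calMbar}{\overline{\mathcal{M}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bfp}{\mathbf{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

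\title[Overlapping charts and weighted stable curves]{Overlapping charts and the skeleton of the moduli space of weighted stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Abramovich, Caporaso, and Payne, Ulirsch identified the non-Archimedean skeleton of Hassett's moduli stack of weighted stable curves with a moduli space of tropical curves, and the retraction onto it with tropicalization. We give a short proof of both theorems. The presentation of the boundary strata as quotient stacks, the computation of their monodromy, and the structure theorem for skeletons of stacks are all replaced by one observation: two \'etale charts whose nodes are labelled by the same graph have a labelled curve in common.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, with the trivial valuation. Fix an integer $g\geq 0$ and rational weights $\calA=(a_1,\ldots,a_n)$ with $0<a_i\leq 1$ and $2g-2+\sum a_i>0$. A connected projective nodal curve $C$ of genus $g$ with smooth marked points $p_1,\ldots,p_n$ is \emph{$\calA$-stable} if
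\begin{enumerate}
\item $K_C+\sum a_ip_i$ is ample, and
\item the markings at any one point of $C$ have total weight at most $1$.
\end{enumerate}
By \cite[Theorem 2.1]{Has03} these curves form a smooth and proper Deligne--Mumford stack $\calMbar_{g,\calA}$ with a projective coarse space $\Mbar_{g,\calA}$. Let $\calM_{g,\calA}$ be the open substack of smooth curves. The following fact, recorded in \cite[Theorem 1.1]{Uli15}, is reproved in Section \ref{section_charts}.

\begin{theorem}\label{thm_NC}
The boundary $\calMbar_{g,\calA}-\calM_{g,\calA}$ is a normal crossings divisor.
\end{theorem}

To such a divisor Thuillier \cite{Thu07} and Abramovich--Caporaso--Payne \cite{ACP15} attach a \emph{skeleton} $\frakS(\calMbar_{g,\calA})$ inside the Berkovich space $\Mbar_{g,\calA}^{an}$, together with a deformation retraction $\bfp$ onto it. The skeleton is an extended generalized cone complex. So is the moduli space $\Mbar_{g,\calA}^{trop}$ of $\calA$-stable extended tropical curves.

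By a \emph{valued field} we mean an algebraically closed extension $K$ of $k$ that is complete for a real valuation $\val$ trivial on $k$. Its valuation ring, always denoted by $R$, is strictly henselian. By properness, every point $x\in\Mbar_{g,\calA}^{an}$ is represented by an $\calA$-stable curve over some $R$. At a node $e$ of the special fiber this curve has an \'etale local equation $z_1z_2=f_e$ with $f_e\in R$, and we call $\val(f_e)\in(0,\infty]$ the \emph{length} of $e$. The dual graph of the special fiber, with these edge lengths, is the image of $x$ under the \emph{tropicalization map}
\[
\trop=\trop_{g,\calA}\colon\Mbar_{g,\calA}^{an}\longrightarrow\Mbar_{g,\calA}^{trop}.
\]
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Uli15}}]\label{thm_main}
There is a unique map $J_{g,\calA}\colon\Mbar_{g,\calA}^{trop}\to\frakS(\calMbar_{g,\calA})$ such that
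\[
\bfp=J_{g,\calA}\circ\trop_{g,\calA},
\]
and it is an isomorphism of extended generalized cone complexes.
\end{theorem}

The case $\calA=(1,\ldots,1)$ is \cite[Theorem 1.2.1]{ACP15}. We do not assume that case, so it is reproved here as well. As in \cite{Uli15}, one deduces:

\begin{corollary}\label{cor_main}
The map $\trop_{g,\calA}$ is continuous, and $J_{g,\calA}$ restricts to an isomorphism of generalized cone complexes from $M_{g,\calA}^{trop}$ onto $\frakS(\calMbar_{g,\calA})\cap M_{g,\calA}^{an}$.
\end{corollary}

The proofs in \cite{ACP15} and \cite{Uli15} first compute the skeleton and then compare the answer with the tropical moduli space. Beyond local deformation theory, this takes three global steps.
\begin{itemize}
\item The skeleton of a toroidal stack is described through its strata and the action of their \'etale fundamental groups on a sheaf of monoids \cite[Propositions 6.2.1 and 6.2.6]{ACP15}.
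\item The stratum of curves with dual graph $G$ is shown, by comparing groupoid presentations, to be the stack quotient by $\Aut(G)$ of a product $B_G$ of smaller moduli stacks \cite[Proposition 3.8]{Uli15}, following \cite[Section XII.10]{ACG11}.
\item The monodromy of the stratum is computed from this quotient; see \cite[Proposition 7.2.1]{ACP15} and \cite[Lemma 4.3]{Uli15}.
\end{itemize}

We use none of these steps. An \'etale chart $U$ whose nodes are labelled by the edges of $G$ gives, by the definition of the skeleton, a map $j_U\colon[0,\infty]^{E(G)}\to\frakS(\calMbar_{g,\calA})$. We put
\[
J_{g,\calA}[G,\ell]=j_U(\ell).
\]
The only global question is whether this depends on $U$. It does not, because each such chart sees a nonempty open part of the irreducible stack $B_G$, so that any two of them overlap (Lemma \ref{lemma_overlap}). Automorphisms of $G$ need no separate treatment, since a relabelled chart is just another chart. The rest of the theorem is checked in one chart at a time.

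Besides the constructions of the objects in Theorem \ref{thm_main}, the proof uses standard facts on families of nodal curves and the irreducibility of $\calM_{h,m}$. The earlier proofs use these too. The local material in Sections \ref{section_nodes} and \ref{section_charts} is classical, going back to \cite{DM69} and \cite{Knu83}, and is proved here for completeness. Reading edge lengths from boundary coordinates is the last step of the proofs in \cite{ACP15} and \cite{Uli15}. The gluing map out of $B_G$ comes from \cite{Knu83} and appears for weighted curves in \cite{BM09} and \cite{Uli15}. Labelling the nodes is close in spirit to the description of boundary complexes by ordered branches in \cite[Section 5]{CGP21}. Our contribution is the overlap argument that replaces the three steps above.

The genus zero case of Theorem \ref{thm_main} was obtained independently in \cite{CHMR16}. The unweighted case was later recast in terms of logarithmic geometry, cone stacks, and Artin fans in \cite{CCUW20} and \cite{Uli19}. That framework gives finer, stack-theoretic information and is not needed here.

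\section{Weighted graphs and tropical moduli}\label{section_tropical}

This section fixes notation, following \cite[Section 2]{Uli15} and \cite[Sections 2 and 4]{ACP15}.

\subsection{Stable graphs}

A \emph{graph} $G$ is finite and connected, has legs numbered $1,\ldots,n$, and carries a weight $h(v)\in\mathbb{N}$ at each vertex. Every edge consists of two half-edges, and loops and multiple edges are allowed. Isomorphisms preserve the weights and the numbering of the legs. The genus of $G$ is $b_1(G)+\sum_v h(v)$. Let $\calA(v)$ be the list containing $a_i$ for each leg $i$ at $v$, and a $1$ for each half-edge at $v$. We call $G$ \emph{$\calA$-stable} if it has genus $g$ and
\[
2h(v)-2+\sum_{a\in\calA(v)}a>0\qquad\text{for every vertex }v.
\]
Such a graph is stable in the usual sense, so there are finitely many up to isomorphism.

The \emph{dual graph} of a marked nodal curve has the components as vertices, weighted by geometric genus, the nodes as edges, and the markings as legs. For a dual graph the displayed number is the degree of $K_C+\sum a_ip_i$ on the component $v$. Thus the inequalities say that this divisor is ample.

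For $Z\subseteq E(G)$, the \emph{contraction} $G/Z$ is formed by collapsing each connected component of the subgraph $(V(G),Z)$ to a vertex, weighted by the genus of that component. Its edge set is $E(G)-Z$. The displayed numbers add up under contraction, so $G/Z$ is $\calA$-stable if $G$ is.

\subsection{The tropical moduli space}

An \emph{$\calA$-stable extended tropical curve} is a pair $(G,\ell)$, where $G$ is $\calA$-stable and $\ell\in(0,\infty]^{E(G)}$. Put $\sigmabar_G=[0,\infty]^{E(G)}$. An isomorphism $G'\simeq G/Z$ embeds $\sigmabar_{G'}$ in $\sigmabar_G$ as the face on which the coordinates in $Z$ vanish. The space $\Mbar_{g,\calA}^{trop}$ is the colimit of the $\sigmabar_G$ along all these maps, and $M_{g,\calA}^{trop}$ is the part where all coordinates are finite.

The isomorphism class of $(G/\ell^{-1}(0),\ell)$ is unchanged along the maps of the diagram, and one such map joins this pair to $(G,\ell)$. Hence the points of the colimit are the isomorphism classes $[G,\ell]$ of $\calA$-stable extended tropical curves, and its structure maps are
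\[
\pi_G\colon\sigmabar_G\longrightarrow\Mbar_{g,\calA}^{trop},\qquad \pi_G(\ell)=\big[G/\ell^{-1}(0),\ell\big].
\]

In general, an \emph{extended generalized cone complex} is a space presented as the colimit of a finite diagram of extended cones and isomorphisms onto extended faces. A continuous map between two of them is a \emph{morphism} if, on each cone of the source, it lifts to a morphism into a cone of the target \cite[Section 2.6]{ACP15}. The only lifts we need are isomorphisms onto extended faces, preserving the integral structure.

\section{Dual graphs and charts along the boundary}

We construct charts of $\calMbar_{g,\calA}$ on which the nodes are labelled, and show that two charts with the same graph overlap. Dual graphs are always those of geometric fibers, and irreducible spaces are nonempty.

\subsection{Nodes in families}\label{section_nodes}

Let $\calC\to S$ be a family of $\calA$-stable curves. Near a node it has the form $z_1z_2=f$ with $f\in\calO_S$, \'etale locally on $\calC$ and $S$ \cite[Tag 0CBY]{Stacks}. Let $N\subseteq\calC$ be the \emph{scheme of nodes}, cut out by the first Fitting ideal of $\Omega_{\calC/S}$. Its formation commutes with base change. In the local model this ideal is $(z_1,z_2)$, so that there
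\begin{equation}\label{eq_nodes}
N=\Spec\calO_S/(f).
\end{equation}
Thus $N\to S$ is unramified. Being proper, it is also finite.

Over $S=\Spec R$ we get $N=\bigsqcup_e\Spec R/(f_e)$. So the length of a node is intrinsic, and does not change when the valued field is extended. Two curves representing the same point of $\Mbar_{g,\calA}^{an}$ become isomorphic over a common valued field, and hence over its valuation ring, since $\calMbar_{g,\calA}$ is separated. Therefore $\trop$ is well defined (compare \cite[Lemma 2.2.4]{Viv13}).

\begin{lemma}\label{lemma_contraction}
Let $S$ be noetherian, let $\xi\in S$ specialize to $s\in S$, and let $G_\xi$ and $G_s$ be the dual graphs of the fibers. Then there are a set $Z\subseteq E(G_s)$ and an isomorphism $G_\xi\simeq G_s/Z$ that takes every node to a specialization of it.
\end{lemma}

\begin{proof}
After a base change, $\xi$ and $s$ are the generic and closed points of the spectrum of a complete discrete valuation ring with algebraically closed residue field. After a finite extension, the geometric components of $\calC_\xi$ are defined over the fraction field. Let $Z$ be the set of nodes of $\calC_s$ with $f\neq0$. By \eqref{eq_nodes}, the nodes of $\calC_\xi$ specialize bijectively to the nodes outside $Z$.

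The surface $z_1z_2=f$ is normal if $f\neq0$. So normalizing $\calC$ only separates the two branches along the nodes with $f=0$, and it does so in both fibers. The result is a disjoint union of flat proper families $\calC_v$, one for each vertex $v$ of $G_\xi$. The special fiber of $\calC_v$ is connected by Zariski's connectedness theorem, and has arithmetic genus $h(v)$ by flatness. These special fibers therefore correspond to the vertices of $G_s/Z$, with the right weights. The markings and the separated branches give sections of the $\calC_v$, so legs and half-edges match as well.
\end{proof}

\subsection{Labelled charts and the proof of Theorem \ref{thm_NC}}\label{section_charts}

\begin{definition}\label{def_chart}
Let $G$ be an $\calA$-stable graph with edge set $E$. A \emph{$G$-chart} is an \'etale morphism $U\to\calMbar_{g,\calA}$ from an affine scheme, together with a smooth morphism $t=(t_e)_{e\in E}\colon U\to\mathbb{A}^E$, subject to the following conditions.
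\begin{itemize}
\item[(C1)] For every $T\subseteq E$, the locus $U_T=\{t_e=0\text{ for all }e\in T\}$ is irreducible.
\item[(C2)] The scheme of nodes of the curve $\calC\to U$ is a disjoint union $\bigsqcup_{e\in E}N_e$, where $N_e$ maps isomorphically onto $\{t_e=0\}$. A node lying in $N_e$ is said to have \emph{label} $e$.
\item[(C3)] For every $w\in U$, there is an isomorphism from the dual graph of $\calC_w$ to $G/\{e: t_e(w)\neq0\}$ that takes each node to its label.
\end{itemize}
\end{definition}

Since $t$ is smooth, the functions $t_e$ vanishing at the generic point of $U_T$ are exactly those with $e\in T$. Two operations produce new charts from a $G$-chart $U$.
\begin{itemize}
\item \emph{Relabelling.} An isomorphism $G\simeq G'$ makes $U$ a $G'$-chart.
\item \emph{Restriction.} For $Z\subseteq E$, the open set $\{\prod_{e\in Z}t_e\neq0\}$, with the functions $(t_e)_{e\notin Z}$, is a $G/Z$-chart. Condition (C1) holds because this set contains the generic point of $U_T$ for all $T\subseteq E-Z$.
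\end{itemize}

\begin{proposition}\label{prop_charts}
Every $\calA$-stable curve $C$ over $k$, with dual graph $G$, occurs as a fiber over some $G$-chart.
\end{proposition}

\begin{proof}
Take an \'etale neighborhood $(U,u)$ of $C$ in $\calMbar_{g,\calA}$, which we shrink freely. A finite unramified morphism is, \'etale locally on the target, a disjoint union of closed immersions \cite[Tag 04HJ]{Stacks}. So we may assume that $N=\bigsqcup_e N_e$, with one closed subscheme $N_e\hookrightarrow U$ for each node $e$ of $C$. By \eqref{eq_nodes} we may assume that $N_e$ is cut out by one function $t_e$. This is (C2).

First-order deformations of $C$ are classified by $\Ext^1(\Omega_C,\calO_C)$, and their effect at the nodes is given by the map
\[
\Ext^1(\Omega_C,\calO_C)\longrightarrow H^0\big(C,\mathcal{E}xt^1(\Omega_C,\calO_C)\big)\simeq k^{E(G)};
\]
see \cite[Section 1]{DM69}. This map is onto, because $H^2$ of a coherent sheaf on a curve vanishes. So for each node $e$ there is a deformation over $k[\epsilon]/(\epsilon^2)$ with equation $z_1z_2=\epsilon$ at $e$ and $z_1z_2=0$ at the other nodes. The markings lift, being smooth points, and we obtain a tangent vector to $U$ at $u$. By \eqref{eq_nodes}, $dt_e$ is nonzero on this vector and all other $dt_{e'}$ vanish on it. Hence the $dt_e$ are independent at $u$. As $U$ is smooth, we may assume that $t$ is smooth.

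Each $U_T$ is now smooth, so only one of its irreducible components contains $u$. Delete the other components, for all $T$, and pass to an affine neighborhood of $u$. This gives (C1).

Given $w\in U$, let $T=\{e:t_e(w)=0\}$ and let $\xi$ be the generic point of $U_T$. It specializes to both $w$ and $u$. The sets of labels occurring over $\xi$, $w$, and $u$ are $T$, $T$, and $E(G)$. Specialization preserves labels, since the $N_e$ are closed. So Lemma \ref{lemma_contraction} gives label-preserving isomorphisms $G_w\simeq G_\xi\simeq G/(E(G)-T)$, which is (C3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_NC}]
The images of the charts are open and contain all $k$-points, so they cover $\calMbar_{g,\calA}$. On a chart the boundary is $\{\prod_e t_e=0\}$ by (C2), and $t$ is smooth.
\end{proof}

For an $R$-point $y$ of a $G$-chart, write $[y]\in\Mbar_{g,\calA}^{an}$ for the point it represents, and put $\val t(y)=(\val t_e(y))_e\in\sigmabar_G$.

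\begin{corollary}\label{cor_local}
\textup{(i)} Let $y$ be an $R$-point of a $G$-chart. A node of the special fiber with label $e$ has length $\val t_e(y)$, and
\[
\trop[y]=\pi_G\big(\val t(y)\big).
\]

\textup{(ii)} Every point of $\Mbar_{g,\calA}^{an}$ equals $[y]$ for an $R$-point $y$ of some $G$-chart with $\val t_e(y)>0$ for all $e\in E(G)$.
\end{corollary}

\begin{proof}
In (i), the lengths are given by \eqref{eq_nodes} and (C2), and the graph by (C3). For (ii), represent the point by a morphism $\Spec R\to\calMbar_{g,\calA}$. Since the charts cover and $R$ is strictly henselian, it lifts to an $R$-point $y$ of a chart. Now restrict that chart, with $Z=\{e:\val t_e(y)=0\}$.
\end{proof}

\subsection{Gluing and overlaps}

The next lemma is the whole global part of the proof.

\begin{lemma}\label{lemma_overlap}
For every $\calA$-stable graph $G$ there is a $G$-chart. If $(U,t)$ and $(U',t')$ are two $G$-charts, then there are $k$-points $u\in U$ and $u'\in U'$ with $t(u)=t'(u')=0$, and an isomorphism between the marked curves over $u$ and $u'$ that preserves the labels of the nodes.
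\end{lemma}

\begin{proof}
Consider the stack
\[
B_G=\prod_{v\in V(G)}\calM_{h(v),\calA(v)}.
\]
For $2h-2+m>0$, the stack $\calM_{h,m}$ of smooth curves with $m$ distinct markings is irreducible \cite{DM69,Knu83}. Each factor of $B_G$ contains one of these as a dense open substack, because markings on a smooth curve can be moved apart. As $k$ is algebraically closed, $B_G$ is irreducible.

The sections indexed by half-edges have weight $1$, so they meet no other section. Gluing them in pairs along the edges of $G$ \cite[Section 3]{Knu83} gives a family of $\calA$-stable curves over $B_G$ with dual graph $G$, and a section $\nu_e$ of nodes for each edge $e$. Proposition \ref{prop_charts}, applied to any closed fiber, yields a $G$-chart.

Let $U$ be any $G$-chart. In $B_G\times_{\calMbar_{g,\calA}}U$, let $W$ be the locus where $\nu_e$ has label $e$ for all $e$. It is open, because the $N_e$ are open in $N$. It is also nonempty. Indeed, by (C1) and (C3) some closed fiber over $U$ has its dual graph identified with $G$ compatibly with the labels, and normalizing this fiber gives a point of $B_G$ that glues back to it. Since $W\to B_G$ is \'etale, its image is nonempty and open.

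The same holds for $U'$. By irreducibility the two images share a $k$-point. The corresponding glued curve is isomorphic, with its labels, to a closed fiber over $U$ and to a closed fiber over $U'$. Every label occurs on it, so $t$ and $t'$ vanish at these two points.
\end{proof}

\section{The retraction onto the skeleton}

We recall the definition of the skeleton and then prove Theorem \ref{thm_main}.

\subsection{Skeletons of normal crossings divisors}

Let $\calX$ be a smooth proper Deligne--Mumford stack over $k$ with coarse space $X$, equipped with a normal crossings divisor. Call $(U,t)$ a \emph{small chart} if $U\to\calX$ is \'etale with $U$ affine, $t\colon U\to\mathbb{A}^E$ is smooth, the divisor pulls back to $\{\prod_e t_e=0\}$, and (C1) holds. Every $G$-chart is a small chart of $\calMbar_{g,\calA}$.

Let $U^\beth\subseteq U^{an}$ be the set of points represented by $R$-points of $U$. By (C1), $U$ has one stratum for each subset of $E$, so its skeleton is the single extended cone $[0,\infty]^E$. Thuillier's retraction of $U^\beth$ is the map $\val t\colon U^\beth\to[0,\infty]^E$, followed by its continuous section that sends $\ell$ to the monomial valuation with weights $\ell$; see \cite[Section 3]{Thu07} and \cite[Section 5]{ACP15}. Composing this section with $U^\beth\to X^{an}$ gives a continuous map
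\[
j_U\colon[0,\infty]^E\longrightarrow X^{an}.
\]
The retraction $\bfp$ of $X^{an}$ and its image $\frakS(\calX)$ are defined by descending Thuillier's construction along an \'etale cover, and do not depend on the cover \cite[Section 6.1]{ACP15}. Written out for small charts, these definitions say the following.
\begin{itemize}
\item[(S1)] For every $\ell\in[0,\infty]^E$ there is an $R$-point $y$ of $U$, for some $R$, with $\val t(y)=\ell$ and $[y]=j_U(\ell)$.
\item[(S2)] For every $R$-point $y$ of $U$ we have $\bfp[y]=j_U(\val t(y))$.
\item[(S3)] Given finitely many small charts covering $\calX$, the complex $\frakS(\calX)$ is presented by the cones of these charts and of their pairwise fiber products over $\calX$. The former map to $\frakS(\calX)$ by the $j_U$. The projections map the latter isomorphically onto extended faces of the former.
\end{itemize}
We will not need to know which faces are identified in (S3).

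\subsection{Proof of Theorem \ref{thm_main}}

\begin{lemma}\label{lemma_independent}
If $(U,t)$ and $(U',t')$ are $G$-charts and $\ell\in(0,\infty]^{E(G)}$, then $j_U(\ell)=j_{U'}(\ell)$.
\end{lemma}

\begin{proof}
The isomorphism of Lemma \ref{lemma_overlap} is a $k$-point $w$ of the scheme $P=U\times_{\calMbar_{g,\calA}}U'$. The composite $P\to U\to\mathbb{A}^{E(G)}$ is smooth and sends $w$ to $0$. Choose a valued field with value group $\mathbb{R}$, and elements $f_e\in R$ with $\val f_e=\ell_e$. The $R$-point $(f_e)_e$ of $\mathbb{A}^{E(G)}$ reduces to $0$, so by Hensel's lemma it lifts to an $R$-point of $P$ that reduces to $w$.

Let $y$ and $y'$ be its projections to $U$ and $U'$. They define isomorphic curves over $R$, and the isomorphism preserves the labels on the special fiber. Hence $[y]=[y']$, and $\val t'(y')=\val t(y)=\ell$ by Corollary \ref{cor_local}(i). Now (S2) gives
\[
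j_U(\ell)=\bfp[y]=\bfp[y']=j_{U'}(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Given an $\calA$-stable extended tropical curve $(G,\ell)$, choose a $G$-chart $U$ and set
\[
J[G,\ell]=j_U(\ell)\in\frakS(\calMbar_{g,\calA}).
\]
By Lemma \ref{lemma_independent} this is independent of $U$. Since charts can be relabelled, it depends only on the isomorphism class of $(G,\ell)$.

Write a point $x\in\Mbar_{g,\calA}^{an}$ as $[y]$ as in Corollary \ref{cor_local}(ii), with chart $U$, and let $\ell=\val t(y)$. Then $\trop(x)=[G,\ell]$ by Corollary \ref{cor_local}(i), and $\bfp(x)=j_U(\ell)$ by (S2). Thus
\[
\bfp=J\circ\trop.
\]
In particular $J$ is surjective. By (S1) and Corollary \ref{cor_local}(i) we also have $\trop\circ J=\mathrm{id}$. So $J$ is bijective. Moreover $\trop$ is surjective, which gives the uniqueness of $J$.

It remains to compare the cone structures. Let $U$ be a $G$-chart and let $\ell\in\sigmabar_G$, now with zero coordinates allowed. For $y$ as in (S1) we find
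\[
J\big(\pi_G(\ell)\big)=J\big(\trop[y]\big)=\bfp[y]=j_U(\ell).
\]
Therefore
\begin{equation}\label{eq_cones}
J\circ\pi_G=j_U\qquad\text{and}\qquad J^{-1}\circ j_U=\pi_G.
\end{equation}
The first identity shows that $J$ is continuous. Its source is quasi-compact and its target is Hausdorff, so it is a homeomorphism. Apply (S3) to a finite cover by labelled charts that includes a $G$-chart for each $G$. By \eqref{eq_cones}, $J$ lifts to the identity of $\sigmabar_G$ on every cone of $\Mbar_{g,\calA}^{trop}$, and $J^{-1}$ lifts to the identity on the cone of every chart. The remaining cones in (S3) factor through these as faces. Hence $J$ and $J^{-1}$ are both morphisms of extended generalized cone complexes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
The map $\trop=J^{-1}\circ\bfp$ is continuous. By \eqref{eq_nodes}, a curve over $R$ has smooth generic fiber exactly when all its nodes have finite length. So $M_{g,\calA}^{an}=\trop^{-1}(M_{g,\calA}^{trop})$. Since $J^{-1}$ is the restriction of $\trop$ to the skeleton, $J$ maps $M_{g,\calA}^{trop}$ onto $\frakS(\calMbar_{g,\calA})\cap M_{g,\calA}^{an}$. Restricting \eqref{eq_cones} to the finite cones shows that this map is an isomorphism.
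\end{proof}

\begin{remark}
The information that the earlier proofs draw from monodromy is a consequence here. By \eqref{eq_cones}, two points of $(0,\infty]^{E(G)}$ have the same image under $j_U$ if and only if they differ by an automorphism of $G$.
\end{remark}

\begin{remark}
The irreducibility of $\calM_{g,n}$ cannot be avoided without reproving it. Indeed, $\Mbar_{g,n}^{trop}$ is connected and $\bfp$ is a deformation retraction, so Theorem \ref{thm_main} implies that the smooth stack $\calMbar_{g,n}$ is connected.
\end{remark}

\begin{thebibliography}{CHMR16}

\bibitem[ACG11]{ACG11}
E.~Arbarello, M.~Cornalba, and P.~A. Griffiths, \emph{Geometry of algebraic curves. Volume II}, Grundlehren Math. Wiss., vol.~268, Springer, 2011.

\bibitem[ACP15]{ACP15}
D.~Abramovich, L.~Caporaso, and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 765--809, arXiv:1212.0373.

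\bibitem[BM09]{BM09}
A.~Bayer and Yu.~I. Manin, \emph{Stability conditions, wall-crossing and weighted Gromov--Witten invariants}, Mosc. Math. J. \textbf{9} (2009), 3--32.

\bibitem[CCUW20]{CCUW20}
R.~Cavalieri, M.~Chan, M.~Ulirsch, and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020), e23, arXiv:1704.03806.

\bibitem[CGP21]{CGP21}
M.~Chan, S.~Galatius, and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\calM_g$}, J. Amer. Math. Soc. \textbf{34} (2021), 565--594, arXiv:1805.10186.

\bibitem[CHMR16]{CHMR16}
R.~Cavalieri, S.~Hampe, H.~Markwig, and D.~Ranganathan, \emph{Moduli spaces of rational weighted stable curves and tropical geometry}, Forum Math. Sigma \textbf{4} (2016), e9, arXiv:1404.7426.

\bibitem[DM69]{DM69}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{36} (1969), 75--109.

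\bibitem[Has03]{Has03}
B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[Knu83]{Knu83}
F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves. II. The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Thu07]{Thu07}
A.~Thuillier, \emph{G\'eom\'etrie toro\"{\i}dale et g\'eom\'etrie analytique non archim\'edienne. Application au type d'homotopie de certains sch\'emas formels}, Manuscripta Math. \textbf{123} (2007), 381--451.

\bibitem[Uli15]{Uli15}
M.~Ulirsch, \emph{Tropical geometry of moduli spaces of weighted stable curves}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 427--450, arXiv:1405.6940. Numbering refers to the arXiv version.

\bibitem[Uli19]{Uli19}
M.~Ulirsch, \emph{Non-Archimedean geometry of Artin fans}, Adv. Math. \textbf{345} (2019), 346--381, arXiv:1603.07589.

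\bibitem[Viv13]{Viv13}
F.~Viviani, \emph{Tropicalizing vs. compactifying the Torelli morphism}, Tropical and non-Archimedean geometry, Contemp. Math., vol.~605, Amer. Math. Soc., 2013, pp.~181--210.

\end{thebibliography}

\end{document}
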